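\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\pth}[4]{#1\mbox{-}#2\mbox{-}#3\mbox{-}#4}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\title{The order of the obstructions to colouring $(P_4+\ell P_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
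\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and all of its proper induced subgraphs are $(k-1)$-colourable. In 2026, Rz\k{a}\.zewski and, separately, Beaton, Cameron, and van Omme proved that only finitely many such graphs are $(P_4+\ell P_1)$-free. We study their maximum order $f(k,\ell)$. For fixed $\ell$ we prove the subexponential bound $f(k,\ell)\le 2^{O(\sqrt k\log^2k)}$, and we show that $f(k,\ell)\ge 2^{\Omega(\sqrt k)}$ whenever $\ell\ge2$. For fixed $k\ge5$ we show that $f(k,\ell)$ grows polynomially in $\ell$, with an exponent of order exactly $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-colouring of a graph $G$ assigns one of $k$ colours to each vertex so that adjacent vertices get different colours, and $\chi(G)$ is the least $k$ for which one exists. The graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. Every graph that is not $(k-1)$-colourable has a $k$-vertex-critical induced subgraph. In a hereditary class, a bound on the order of these graphs is therefore a bound on the size of a certificate that $k-1$ colours do not suffice.

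A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{CGSZ} determined the graphs $H$ that admit only finitely many $4$-vertex-critical $H$-free graphs. For $k\ge5$, their work and the constructions of Ho\`ang, Moore, Recoskie, Sawada, and Vatshelle~\cite{HMRSV} left only the induced subgraphs of $P_4+\ell P_1$ as candidates. B.~Cameron, Ho\`ang, and Sawada~\cite{CHS} proved finiteness for $H=P_2+\ell P_1$ and conjectured it for all of the candidates. After further partial results, including~\cite{ACHS,BC}, the conjecture was proved by Rz\k{a}\.zewski~\cite{Rz} and by Beaton, B.~Cameron, and van Omme~\cite{BCO}.

\begin{theorem}[\cite{Rz,BCO}]\label{thm:known}
For each $k\ge5$, the class of $k$-vertex-critical $H$-free graphs is finite precisely when $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell\ge0$.
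\end{theorem}

It thus makes sense to define $f(k,\ell)$ as the maximum order of a $k$-vertex-critical $(P_4+\ell P_1)$-free graph. The bound on $f(k,\ell)$ in~\cite{BCO} comes from Ramsey numbers of $(\ell+1)$-uniform hypergraphs. The argument in~\cite{Rz} gives $2^{2\ell k^2+O(k\log k)}$ for fixed $\ell$, even for list colouring, and a somewhat smaller bound without lists. The extraction lemma behind that argument asks for an independent set of size $p(1+2kp^{\ell})^{2k}$, where $p>\ell$ and $k$ is the number of colours. So it cannot give a bound below $k^{\Omega(k)}$ or below $\ell^{\Omega(k\ell)}$. Our main theorem improves on both.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that, for all $k\ge2$ and $\ell\ge1$,
\[
f(k,\ell)\le (k\ell)^{ck}\qquad\text{and}\qquad f(k,\ell)\le (k\ell)^{c\,\ell^{3/2}\sqrt k\,\log k}.
\]
\end{theorem}

We complement it with two constructions.

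\begin{theorem}\label{thm:lower}
Let $k\ge5$.
\begin{enumerate}
\item If $\ell\ge2$, then $f(k,\ell)\ge 2^{\lfloor \min\{k,\sqrt{k\ell}\}/10\rfloor}$.
\item If $\ell\ge4k$, then $f(k,\ell)\ge\lfloor \ell/k\rfloor^{\lfloor (k-1)/4\rfloor}$.
\end{enumerate}
\end{theorem}

Together, these theorems give the rate of growth of $f$ in each variable.

\begin{corollary}\label{cor:main}
For every fixed $\ell\ge2$,
\[
2^{\Omega(\sqrt k)}\le f(k,\ell)\le 2^{O(\sqrt k\log^2k)},
\]
and the upper bound also holds for $\ell=1$. For every fixed $\varepsilon>0$, we have $f(k,\ell)=\ell^{\Theta(k)}$ when $k\ge5$ and $\ell\ge\max\{4k,k^{1+\varepsilon}\}$.
\end{corollary}

Our proof of Theorem~\ref{thm:upper} starts from ideas in the earlier proofs. From~\cite{BCO} we take the use of co-trees and of the supports of vertices on the components of a module. Recolouring one component with colours available to another is used in both~\cite{BCO} and~\cite{Rz}. Those proofs work inside a single $P_4$-free subgraph. To get a subexponential bound, we decompose the whole graph and recolour many modules at once.

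Section~\ref{sec:prelim} contains definitions and preliminary lemmas. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists the gaps that remain.

\section{Preliminaries}\label{sec:prelim}

We identify a set of vertices with the subgraph it induces. We write $x\sim y$ for adjacency, $\pth abcd$ for an induced path, and $\omega$ for the clique number. Two disjoint sets are \emph{complete} to each other if all edges between them are present, \emph{anticomplete} if none is, and \emph{pure} to each other in either case. A vertex $x\notin W$ is \emph{mixed} on $W$ if it has both a neighbour and a non-neighbour in $W$, and \emph{pure} on $W$ otherwise. A vertex that is mixed on a connected set is mixed on one of its edges. A vertex \emph{separates} two sets if it is complete to one and anticomplete to the other. The \emph{trace} of $x$ on $Z$ is $N(x)\cap Z$.

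A \emph{module} of $Y$ is a subset of $Y$ on which no other vertex of $Y$ is mixed. Disjoint modules are pure to each other. An \emph{anticomponent} is a component of the complement.

\begin{lemma}[\cite{Seinsche}]\label{lem:cograph}
If $Y$ is $P_4$-free, then $\chi(Y)=\omega(Y)$. If also $|Y|\ge2$, then $Y$ or its complement is disconnected.
\end{lemma}

We describe the co-tree of a $P_4$-free set $Y$ as follows. The set $Y$ is a \emph{host}. The components of a host are \emph{joints}, and the anticomponents of a joint with at least two vertices are hosts. All hosts and joints are modules of $Y$, and every singleton is a joint. Two joints are nested or disjoint, and $\omega$ strictly decreases along a descending chain of joints. A joint has at most $\omega(Y)$ anticomponents.

In the next two lemmas, $G$ is a $k$-colourable $(P_4+\ell P_1)$-free graph.

\begin{lemma}\label{lem:mixed}
If $Y\subseteq V(G)$ is $P_4$-free, then each vertex $z$ of $G$ is mixed on at most $k^2(\ell+1)$ joints of $Y$.
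\end{lemma}
\begin{proof}
Suppose $z$ is mixed on pairwise anticomplete joints $C_1,\dots,C_t$. Choose an edge $u_iw_i$ of $C_i$ with $z\sim u_i$ and $z\nsim w_i$. The path $\pth{w_1}{u_1}{z}{u_2}$ is anticomplete to $w_3,\dots,w_t$, so $t\le\ell+1$. The minimal joints on which $z$ is mixed are disjoint modules. Those that meet a given class of a $k$-colouring are pairwise anticomplete, so there are at most $k(\ell+1)$ in all. Each lies in at most $k$ joints.
\end{proof}

\begin{lemma}\label{lem:traces}
For nonempty $Z\subseteq V(G)$, the vertices outside $Z$ have at most $k(\ell|Z|^2+|Z|+1)$ distinct traces on $Z$.
\end{lemma}
\begin{proof}
Let $A$ be an independent set disjoint from $Z$. Suppose the vertices of $A$ have all four possible traces on a pair $\{x,x'\}\subseteq Z$. Then $x$, $x'$, and two vertices of $A\cap(N(x)\cup N(x'))$ induce a $P_4$. So $x$ and $x'$ have fewer than $\ell$ common non-neighbours in $A$. Delete these common non-neighbours for every such pair. The traces of the remaining vertices shatter no pair, so there are at most $|Z|+1$ of them by the Sauer--Shelah lemma~\cite{Sauer,Shelah}. Now sum over the classes of a $k$-colouring of $G-Z$.
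\end{proof}

\section{Upper bounds for $k$-vertex-critical $(P_4+\ell P_1)$-free graphs}\label{sec:upper}

We prove Theorem~\ref{thm:upper} through a series of claims. Fix a $k$-vertex-critical $(P_4+\ell P_1)$-free graph $G$, where $k\ge2$ and $\ell\ge1$. We call a quantity \emph{small} if it is at most $(k\ell)^c$ for an absolute constant $c$.

We first arrange $V(G)$ in a forest with small branching and depth at most $3k$, which gives the first bound. We then explore this forest in levels, each larger than the last by a small factor, and show that $O(\ell^{3/2}\sqrt k\log k)$ levels reach every vertex.

\subsection{Parts}

Fix a $k$-colouring of $G$ with classes $V_1,\dots,V_k$, and choose $S_a\subseteq V_a$ of size $\min\{3\ell,|V_a|\}$. Put $Z_0=S_1\cup\dots\cup S_k$. An index $a$ is a \emph{label} of a set $Y\subseteq V(G)\setminus Z_0$ if $|S_a|=3\ell$ and $S_a$ is anticomplete to $Y$. A set with a label is $P_4$-free.

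\begin{claim}\label{cla:parts}
There is a set $Z\supseteq Z_0$ and a partition of $V(G)$ into a small number of \emph{parts} such that each vertex of $Z$ forms a part by itself and is pure on every other part. The remaining parts, called \emph{proper}, have the following properties.
\begin{enumerate}
\item If a proper part meets $V_a$, then $a$ is one of its labels.
\item Any two proper parts are separated by some vertex.
\item If two parts $U,U'$ are not pure to each other, then for every $a$, fewer than $\ell$ vertices of $S_a$ are anticomplete to $U\cup U'$.
\end{enumerate}
\end{claim}
\begin{proof}
Divide $V(G)\setminus Z_0$ into \emph{types} according to the trace on $Z_0$. By Lemma~\ref{lem:traces} the number of types is small. A type that meets $V_a$ has label $a$.

Let $Y,Y'$ be distinct types whose union is $P_4$-free. By symmetry, some $z\in Z_0$ is complete to $Y'$ and anticomplete to $Y$. For any $a$ and $b$, the bipartite graph between $Y\cap V_a$ and $Y'\cap V_b$ is $P_4$-free, so its components are complete bipartite. At most $\ell+1$ of them have an edge. Indeed, two such components give a path $\pth{y}{y'}{z}{y''}$, and $\ell$ more give $\ell$ vertices of $Y\cap V_a$ anticomplete to it. Hence the vertices of $Y$ have at most $k(\ell+2)$ traces on each $Y'\cap V_b$, and the same holds with $Y$ and $Y'$ exchanged. For every two distinct traces of this kind, choose a vertex in their symmetric difference. Let $Z$ consist of $Z_0$ and the vertices chosen for all such pairs $Y,Y'$. Then $|Z|$ is small.

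The proper parts inside a type $Y$ are the maximal subsets of $Y\setminus Z$ that are modules of $Y$ and on which every vertex of $Z$ is pure. The union of two intersecting sets with these properties also has them, so the parts partition $Y\setminus Z$. Property (a) is immediate.

To count the parts, call a joint of $Y$ \emph{marked} if it meets $Z$ or some vertex of $Z$ is mixed on it. By Lemma~\ref{lem:mixed} the number of marked joints is small. A maximal unmarked joint is a component of $Y$ or of an anticomponent of a marked joint. In each of these hosts, the unmarked components with a given trace on $Z$ lie in one part. So the number of parts is small by Lemma~\ref{lem:traces}.

Parts in different types are separated by a vertex of $Z_0$. Two parts in the same type $Y$ are separated by a vertex of $Y\cup Z$, since otherwise their union contradicts maximality. This proves (b).

For (c), let $U\subseteq Y$ and $U'\subseteq Y'$ be proper parts, and suppose that $\ell$ vertices of $S_a$ are anticomplete to both. Then $Y\cup Y'$ is $P_4$-free. If $Y=Y'$, then $U$ and $U'$ are disjoint modules of $Y$. Otherwise, by the choice of $Z$, all vertices of $U$ have the same trace on $Y'$, and all vertices of $U'$ have the same trace on $Y$. In both cases $U$ and $U'$ are pure to each other.
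\end{proof}

Two parts that are not pure to each other are \emph{linked}. An \emph{outsider} of $U$ is a vertex in a part linked to $U$. By (c), if $a$ is a label of $U$, then each outsider of $U$ has fewer than $\ell$ non-neighbours in $S_a$. Therefore
\begin{equation}\label{eq:test}
\text{any two outsiders of $U$ have a common neighbour in $S_a$, for each label $a$ of $U$.}
\end{equation}

\subsection{A forest of modules}

Fix a part $U$ and put $M=2k^2\ell$. A \emph{bundle} is a union $W$ of components of a host of $U$ such that at least $M$ of these components have clique number $\omega(W)$. Any vertex mixed on a bundle or joint of $U$ is an outsider of $U$. The \emph{support} $J_x(W)$ of an outsider $x$ is the set of components of $W$ that contain a non-neighbour of $x$. The next claim is a version of the first two claims in the main proof of~\cite{BCO}.

\begin{claim}\label{cla:supports}
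If $|J_x(W)|>\ell$, then $x$ is pure on every component of $W$. Two supports of size greater than $\ell$ that have at least $\ell$ common members are nested.
\end{claim}
\begin{proof}
Let $x,x'$ be outsiders, and let $s$ be a common neighbour given by~\eqref{eq:test}. If $x$ is mixed on a component, then that component has an edge $uw$ giving a path $\pth sxuw$. Non-neighbours of $x$ in $\ell$ other components would complete a $P_4+\ell P_1$.

Now suppose the supports of $x$ and $x'$ have size greater than $\ell$ and are not nested. Choose $u,w\in W$ with $u\sim x$, $u\nsim x'$, $w\sim x'$, and $w\nsim x$. Then $\pth ux{x'}w$ or $\pth uxs{x'}$ is an induced path. It is anticomplete to every common member of the supports, so there are fewer than $\ell$ of these.
\end{proof}

For a bundle $W$, let $\mathcal J(W)$ be the family of supports of size greater than $\ell$ of outsiders that have a neighbour in $W$. By Claim~\ref{cla:supports}, each member omits some component of $W$.

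\begin{claim}\label{cla:cover}
There are distinct maximal members $J_1,\dots,J_t$ of $\mathcal J(W)$, with $0\le t<k$, that together contain all but at most $k\ell$ components of $W$.
\end{claim}
\begin{proof}
Let $C_0$ be a component of $W$ with least chromatic number, and take a $(k-1)$-colouring of $G-C_0$. Every other component of $W$ uses a colour that appears on $N(C_0)$, since otherwise its colours could be used on $C_0$. For each colour appearing on both $W\setminus C_0$ and $N(C_0)$, choose a vertex of that colour in $N(C_0)$. These vertices are mixed on $W$, there are at most $k-1$ of them, and their supports cover all components except $C_0$. Discard the supports of size at most $\ell$, and replace each of the others by a maximal member containing it.
\end{proof}

To \emph{trim} a union of components of a host, we repeatedly split off the components of largest clique number until what remains is empty or a bundle. This partitions the union into at most $kM$ joints and at most one bundle.

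We now define a rooted forest whose nodes are joints and bundles. The roots are obtained by trimming each part. The children of a joint with at least two vertices are obtained by trimming each of its anticomponents. For a bundle $W$, fix $J_1,\dots,J_t$ as in Claim~\ref{cla:cover}, and let $W_j$ be the union of the components that lie in $J_j$ and in no other of these sets. The children of $W$ are obtained by trimming each $W_j$ and taking each remaining component of $W$ by itself.

Every node is a module of its part, and the leaves are the single vertices. Distinct sets $J_j$ share fewer than $\ell$ members by Claim~\ref{cla:supports}. So the number of roots, and the number of children of each node, is small.

A bundle $W$ is \emph{inner} if its parent is a bundle. In that case let $X(W)$ be the set of outsiders that are anticomplete to $W$ and have a neighbour in its parent. This set is nonempty by construction. The \emph{weight} of $W$ is the number of indices $a$ for which $V_a$ meets $X(W)$.

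\begin{claim}\label{cla:forest}
The forest has the following properties.
\begin{enumerate}
\item If an outsider $x$ has a neighbour in a bundle $W$ and $|J_x(W)|>2k\ell$, then $x$ is complete to all but at most one of the bundles that are children of $W$.
\item If $W'\subsetneq W$ are inner bundles, then $X(W)$ is complete to $X(W')$. Hence the weights on a root-to-leaf path sum to at most $k$, and such a path has at most $3k$ nodes.
\item Each vertex is mixed on a small number of nodes.
\item Any two disjoint anticomplete bundles of the forest are separated by some vertex.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The support of $x$ shares more than $\ell$ members with some $J_j$. By Claim~\ref{cla:supports} and maximality, it is contained in $J_j$. So $x$ is complete to $W_{j'}$ for all $j'\ne j$.

(b) Let $x\in X(W)$ and $x'\in X(W')$. Let $u$ be a neighbour of $x'$ in the parent of $W'$, and take a common neighbour $s$ of $x$ and $x'$ from~\eqref{eq:test}. If $x\nsim x'$, then $\pth u{x'}sx$ is anticomplete to $W'$, which has more than $\ell$ components. This is a contradiction, and the bound on the weights follows. Thus a root-to-leaf path has at most $k$ inner bundles. It has at most $k$ joints, and each maximal run of bundles is followed by a joint, so it has at most $k$ other bundles.

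(c) Fix a vertex $x$ and a part. By Lemma~\ref{lem:mixed}, $x$ is mixed on a small number of joints of this part, and hence on a small number of its hosts. The bundles of one host on which $x$ is mixed form a subtree. By (a), this subtree does not branch before it reaches a bundle in which the support of $x$ has size at most $2k\ell$. So it has at most $2k\ell$ leaves, and its size is small by (b).

(d) For bundles in different parts, use Claim~\ref{cla:parts}(b). Two disjoint bundles of the same host lie in distinct sets $W_j,W_{j'}$ of some bundle, and an outsider with support $J_j$ separates them. Finally, let $W,W'$ be bundles of distinct hosts $H,H'$ of one part, where $H'\not\subseteq H$. Then $H$ is an anticomponent of a joint $C$. We cannot have $W'\subseteq C$, since $W'$ is anticomplete to $W$ and $H'\not\subseteq H$. So the nodes $C$ and $W'$ are disjoint, and hence anticomplete. Any vertex of $C\setminus H$ separates $W$ and $W'$.
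\end{proof}

By (b), the forest has at most $(k\ell)^{O(k)}$ leaves. This is the first bound of Theorem~\ref{thm:upper}.

\subsection{Levels}

Put $\theta=\lceil\sqrt{k\ell}\,\rceil\ge2$. A proper part is \emph{tall} if it has at least $\theta$ labels. By Claim~\ref{cla:parts}(a), every other part has clique number less than $\theta$.

An inner bundle is \emph{light} if it has weight at most $\theta$ and the same clique number as its parent. For a bundle $C$, let $\cS(C)$ consist of $C$ and all nodes reached from $C$ by descending through light bundles only. We call $C$ \emph{rich} if $\cS(C)$ has $M$ pairwise disjoint members. Otherwise $|\cS(C)|<3kM$. A node with at least two vertices is \emph{cheap} if it is a rich bundle or lies in a tall part.

For each node $C$ we fix some maximum cliques of $C$, called its \emph{samples}. A joint has one sample. A bundle has $M$ samples, lying in distinct components. For a rich bundle we choose them in $M$ pairwise disjoint members of $\cS(C)$, one in each.

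We define partitions $\cP_0,\cP_1,\dots$ of $V(G)$ into nodes. The members of $\cP_i$ are the \emph{cells of level $i$}, and $R_i$ is the union of their samples. Let $\cP_0$ be the set of roots. Given $\cP_i$, we \emph{open}
\begin{itemize}[itemsep=1pt]
\item every node with at least two vertices that meets $R_i$,
\item every node on which a vertex of $R_i$ is mixed, and
\item every member of $\cS(C)$, for each bundle $C\in\cP_i$ that is not rich.
\end{itemize}
The set of nodes opened so far is closed under taking ancestors. Let $\cP_{i+1}$ be the set of maximal nodes that have not been opened. By Claim~\ref{cla:forest}, the ratio $|\cP_{i+1}|/|\cP_i|$ is small. Hence
\begin{equation}\label{eq:growth}
|R_i|\le(k\ell)^{O(i+1)}.
\end{equation}

Let $C_i(y)$ be the cell of level $i$ containing $y$, and let $\rk(y)$ be the least $i$ with $y\in R_i$. If $i<\rk(y)$, then $C_i(y)$ has at least two vertices and properly contains $C_{i+1}(y)$. If $i>\rk(y)$, then $C_i(y)=\{y\}$ and $y$ is pure on all other cells of level $i$. In particular $R_0\subseteq R_1\subseteq\cdots$, and a vertex in a sample of a non-singleton cell of level $i$ has rank exactly $i$.

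\begin{claim}\label{cla:cheap}
For every vertex $y$, the cell $C_i(y)$ is cheap for all but at most $4\theta$ of the levels $i<\rk(y)$.
\end{claim}
\begin{proof}
We may assume that the part of $y$ is not tall. Suppose $C_i(y)$ is not cheap. Then it is a joint or a bundle that is not rich. In the second case, the path from $C_i(y)$ to $C_{i+1}(y)$ contains, after its first node, a joint or an inner bundle that is not light. The path from the root to $y$ has fewer than $\theta$ joints, and each accounts for at most two levels. It has fewer than $\theta$ inner bundles whose clique number is less than that of the parent. It has at most $k/\theta\le\theta$ inner bundles of weight greater than $\theta$.
\end{proof}

A set $T\subseteq V(G)$ is a \emph{territory} if no edge of $T$ joins two different parts. An independent set $K$ is \emph{$i$-clean} if the union of the cells of level $i$ that meet $K$ is a territory. An $i$-clean set is also $(i+1)$-clean.

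\begin{claim}\label{cla:clean}
If an independent set $K$ has at least $\ell$ vertices in $R_j$, then it is $(j+\ell+3)$-clean.
\end{claim}
\begin{proof}
Put $m=j+\ell+3$. Suppose that $x,y\in K$ lie in different parts, and that $x'\in C_m(x)$ is adjacent to $y'\in C_m(y)$. Then both $x$ and $y$ have rank at least $m$. The set $K\cap R_j$ is anticomplete to $A=C_{j+1}(x)\cup C_{j+1}(y)$, so $A$ is $P_4$-free.

For $j<i<m$, a sample of $C_i(y)$ is a maximum clique avoiding $y$, so it contains a non-neighbour $y_i$ of $y$. This vertex is pure on all other cells of level $i+1$. In particular it is anticomplete to $C_{i+1}(y)$. Define $x_i$ in the same way.

We show that $x\nsim y_i$ for $j<i\le m-2$. Otherwise $y_i$ is complete to $C_{i+1}(x)$, which contains $x$, $x'$, and $x_{i+1}$. If $y\sim x_{i+1}$, then $\pth x{y_i}{x_{i+1}}y$ is an induced path in $A$. If $y\nsim x_{i+1}$, then $y'\nsim x_{i+1}$, and $\pth{y'}{x'}{y_i}{x_{i+1}}$ is an induced path in $A$. Both are impossible. By symmetry, $y\nsim x_i$ for the same values of $i$.

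It follows that $x_{j+1}$ is anticomplete to $C_{j+2}(y)$, and that $x'\nsim y_i$ for $j<i\le m-2$. The parts of $x$ and $y$ are linked. So by~\eqref{eq:test}, some $s\in Z_0$ is complete to the part of $x$ and anticomplete to the part of $y$. Now $\pth{y'}{x'}s{x_{j+1}}$ and $y_{j+2},\dots,y_{j+\ell+1}$ induce $P_4+\ell P_1$, a contradiction.
\end{proof}

\subsection{Recolouring}

Put $D=100\ell\theta\lceil\log_2k\rceil$. By~\eqref{eq:growth}, the second bound of Theorem~\ref{thm:upper} follows if every vertex has rank at most $D$. Suppose instead that $\rk(v)>D$.

For a $(k-1)$-colouring of $G-v$, let $n_i$ be the number of colour classes that are not $i$-clean. Choose the colouring so that $(n_D,n_{D-1},\dots,n_0)$ is lexicographically least. From now on, a \emph{class} is a colour class of this colouring. Fix $i\ge0$ with $m=i+100\ell\theta\le D$. Our aim is to prove that $n_m\le n_i/2$.

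For each $m$-clean class $K$ we choose a territory $T_K$ as follows. Let $j$ be the first level at which $K$ is clean. Among the territories that are unions of cells of level $m$ and contain all cells of level $j$ meeting $K$, let $T_K$ be a maximal one. For a class that is not $m$-clean, put $T_K=\emptyset$.

Let $C$ be a cheap cell whose level is between $i$ and $m-\ell-3$. No sample of $C$ contains $v$. Choose a sample $Q(C)$. If $C$ is a bundle, we require that every colour on $Q(C)$ appear on more than $2k\ell$ samples of $C$. This is possible because $(k-1)2k\ell<M$. We say that $C$ is \emph{charged} to a class $K$ if $K$ meets $Q(C)$ and $C\not\subseteq T_K$. Let $\cost(C)$ be the number of classes to which $C$ is charged.

Suppose $C$ is charged to an $m$-clean class $K$. By the maximality of $T_K$, some $x\in T_K$ outside the part of $C$ has a neighbour in $C$. We call $x$ a \emph{blocker} of $C$. Since $T_K$ is a territory, $x$ has no neighbour in $K$ outside its own part. In particular $x$ is mixed on $C$, so it is an outsider of the part of $C$.

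\begin{claim}\label{cla:twobundles}
Let $C_1\subseteq U_1$ and $C_2\subseteq U_2$ be distinct bundles of the same level, both charged to an $m$-clean class $K$, where $U_1$ and $U_2$ are parts. If $a$ is a label of $U_1$, then $U_2$ is complete to at least $\ell$ vertices of $S_a$. In particular, $U_1$ and $U_2$ have no common label.
\end{claim}
\begin{proof}
Otherwise some $S'\subseteq S_a$ with $|S'|>2\ell$ is anticomplete to $U_1\cup U_2$. Then $U_1$ and $U_2$ are equal or not linked. So $C_1$ and $C_2$ are pure to each other, and since both meet $K$, they are anticomplete. Let $x_j$ be a blocker of $C_j$, with a neighbour $u_j\in C_j$. By Claim~\ref{cla:parts}(c), $x_1$ and $x_2$ have a common neighbour $s\in S'$. Hence neither lies in $U_1\cup U_2$, and both are anticomplete to $K\cap(C_1\cup C_2)$.

The situation is now symmetric in the two bundles. By Claim~\ref{cla:forest}(d), we may assume that some vertex $z$ is complete to $C_1$ and anticomplete to $C_2$. The class $K$ meets more than $\ell$ components of each bundle. Choose $w\in K\cap C_1$ outside the component of $u_1$, and choose a set $I$ of $\ell$ vertices of $K\cap C_2$ outside the component of $u_2$. Then $I$ is anticomplete to $\{x_1,x_2,u_1,u_2,w,s,z\}$, so this set is $P_4$-free.

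To avoid $\pth{x_1}{u_1}zw$ we need $x_1\sim z$. To avoid $\pth wz{x_1}s$ we then need $s\sim z$. To avoid $\pth{u_2}{x_2}sz$ we then need $x_2\sim z$. But now $\pth{u_2}{x_2}zw$ is an induced path, a contradiction.
\end{proof}

\begin{claim}\label{cla:onelevel}
At most $2\theta+2$ cells of any one level are charged to a given $m$-clean class $K$.
\end{claim}
\begin{proof}
First let $C_1,\dots,C_t$ be the charged cells of this level whose parts have a given label $a$. As in the previous proof, they are pairwise anticomplete. If all are bundles, then $t\le1$ by Claim~\ref{cla:twobundles}. Suppose $C_1$ is a joint with blocker $x$, and let $s\in S_a$ be a neighbour of $x$. Some edge $uw$ of $C_1$ gives a path $\pth sxuw$. The part of $x$ does not have label $a$, so this path is anticomplete to $K\cap(C_2\cup\dots\cup C_t)$. Hence $t\le\ell$. Summing over the labels, at most $k\ell/\theta\le\theta$ charged cells lie in tall parts.

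Now let $C_1,\dots,C_t$ be the charged cells of this level that are rich bundles. Let $U_j$ be the part of $C_j$, and choose $y_j\in K\cap C_j$. By Claim~\ref{cla:twobundles} the parts $U_j$ are distinct, and no two of the $y_j$ lie in the same set $V_a$. Let $x$ be a blocker of $C_1$, with a neighbour $u\in C_1$. Consider any $j\ge2$ with $x\notin U_j$. There are at least $t-2$ such indices.

We have $x\nsim y_j$. By Claim~\ref{cla:twobundles}, $x$ and $y_j$ have a common neighbour $s\in S_a$, where $a$ is a label of $U_1$. If $y_j\nsim u$, then $\pth uxs{y_j}$ is anticomplete to $\ell$ vertices of $K\cap C_1$. So $y_j\sim u$, and $y_j$ is an outsider of $U_1$.

Let $\mathcal Q$ be the set of samples of $C_1$ that meet $K$. Then $|\mathcal Q|>2k\ell$, and $y_j$ has a non-neighbour in each of them. Suppose $W\in\cS(C_1)$ contains all these samples and a neighbour of $y_j$, as $C_1$ does. The samples were chosen in pairwise disjoint members of $\cS(C_1)$, so each lies in a child of $W$ that belongs to $\cS(C_1)$. By Claim~\ref{cla:forest}(a), they all lie in the same child. Descending in this way, we reach a light bundle $W^j$ that contains all samples in $\mathcal Q$ and satisfies $y_j\in X(W^j)$.

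The bundles $W^j$ are nested, and the vertices $y_j$ are pairwise nonadjacent. By Claim~\ref{cla:forest}(b), the $W^j$ are all equal. Their common weight is at least $t-2$ and at most $\theta$, so $t\le\theta+2$.
\end{proof}

\begin{claim}\label{cla:total}
The total cost of the cheap cells of levels $i,\dots,m-\ell-3$ is at most $16\ell\theta n_i$.
\end{claim}
\begin{proof}
If a class is $j$-clean, where $j\le m$, then no cell of level $j$ is charged to it. So at most $n_i$ classes receive charges. Let $K$ be one of them, and let $j_0$ be the first level with $|K\cap R_{j_0}|\ge\ell$, or $j_0=\infty$ if there is none. A charged cell of level $j$ contains a vertex of $K$ of rank $j$. Hence fewer than $\ell$ cells of levels below $j_0$ are charged to $K$.

If $j_0\le m-\ell-3$, then $K$ is $(j_0+\ell+3)$-clean by Claim~\ref{cla:clean}, and so it is $m$-clean. It receives further charges on at most $\ell+3$ levels. By Claim~\ref{cla:onelevel}, it receives at most $\ell+(\ell+3)(2\theta+2)\le16\ell\theta$ charges in all.
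\end{proof}

\begin{claim}\label{cla:halve}
We have $n_m\le n_i/2$.
\end{claim}
\begin{proof}
Suppose $n_m>n_i/2$. Divide the $80\ell\theta$ levels starting at $i$ into $10\ell$ \emph{windows} of $8\theta$ consecutive levels. All these levels are at most $m-\ell-3$. For a window, let $\gamma$ be the total cost of its cheap cells. Let $\beta$ be the number of classes that are not $m$-clean and have a vertex whose rank lies in the window.

By Claim~\ref{cla:clean}, a class that is not $m$-clean has fewer than $\ell$ vertices in $R_{m-\ell-3}$. Together with Claim~\ref{cla:total}, this shows that the sum of $\beta+\gamma/(4\theta)$ over all windows is at most $5\ell n_i$. Fix a window with $\beta+\gamma/(4\theta)\le n_i/2$. Let $\cK$ be the set of classes that are not $m$-clean and have no vertex whose rank lies in this window. Then $|\cK|>\gamma/(4\theta)$.

Call a vertex \emph{early} or \emph{late} if its rank comes before or after the window, respectively. By Claim~\ref{cla:cheap}, each late vertex lies in at least $4\theta$ cheap cells of the window. For $1\le r\le4\theta$, consider the cheap cells of the window that are contained in exactly $r$ such cells. They are pairwise disjoint and cover all late vertices. One of these $4\theta$ families, say $\cA$, has total cost at most $\gamma/(4\theta)<|\cK|$.

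The next step is the Hall-type argument familiar from the expansion lemma of kernelization~\cite[Chapter~2]{Cygan}. For $\cK'\subseteq\cK$, let $\cA(\cK')$ be the set of cells of $\cA$ that meet a class in $\cK'$. Choose $\cK'$ minimal subject to $|\cK'|>\cost(\cA(\cK'))$, and put $\cA'=\cA(\cK')$. Note that $\cK'\neq\emptyset$. Every subfamily $\cA''\subseteq\cA'$ meets at least $\cost(\cA'')$ classes of $\cK'$, since otherwise deleting those classes would contradict minimality. By Hall's theorem, we can assign to each $C\in\cA'$ exactly $\cost(C)$ classes of $\cK'$ that meet $C$, using each class at most once.

The \emph{palette} of $C\in\cA'$ consists of the classes assigned to $C$, together with the classes $K$ that meet $Q(C)$ and satisfy $C\subseteq T_K$. The latter are $m$-clean and the former are not, so the palette has exactly $\omega(C)$ members. Using Lemma~\ref{lem:cograph}, recolour $C\setminus\{v\}$ from its palette, simultaneously for all $C\in\cA'$.

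We check that this gives a colouring of $G-v$. Fix an old class $K$. Every cell with $K$ in its palette meets $K$ and is a module of its part. So within that part, the cell is anticomplete to the other vertices of $K$ and to the other cells with $K$ in their palettes. It remains to consider edges between different parts.
\begin{itemize}[itemsep=1pt]
\item If $K$ is $m$-clean, then the new class lies in $T_K$. So it is independent and $m$-clean.
\item If $K$ is not $m$-clean and $K\notin\cK'$, then the new class is a subset of $K$.
\item If $K\in\cK'$, then all late vertices of $K$ lie in cells of $\cA'$. The new class therefore consists of early vertices of $K$ and a subset of at most one cell $C\in\cA'$, which meets $K$. Each of these early vertices is a singleton cell of level $m$ and is pure on $C$, hence anticomplete to $C$. So the new class is independent and $m$-clean.
\end{itemize}
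Thus we have a $(k-1)$-colouring of $G-v$ in which $n_m$ has decreased and no $n_j$ with $j>m$ has increased. This contradicts our choice of colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first bound was proved after Claim~\ref{cla:forest}. For the second, we have $n_0\le k-1$, so $\lceil\log_2k\rceil$ applications of Claim~\ref{cla:halve} give $n_D=0$. Let $C=C_D(v)$, and let $Q$ be a sample of $C$. Since $\rk(v)>D$, we have $v\notin Q$, so $\omega(C)$ classes meet $Q$. Each is $D$-clean, and $C$ is a module of its part. Hence no vertex of these classes outside $C$ has a neighbour in $C$. Recolouring all of $C$ with these $\omega(C)$ colours gives a $(k-1)$-colouring of $G$, a contradiction.

So every vertex lies in $R_D$. Since $D=O(\ell^{3/2}\sqrt k\log k)$, the second bound follows from~\eqref{eq:growth}.
\end{proof}

\section{Large $k$-vertex-critical $(P_4+\ell P_1)$-free graphs}\label{sec:lower}

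Both constructions use the same framework, in which a clique simulates lists in the standard way. Fix positive integers $h$, $m$, and $p$.

A \emph{gadget} is obtained by placing vertices at the nodes of a rooted tree. Two vertices are adjacent when their nodes are equal or one is an ancestor of the other. Every connected induced subgraph of a gadget has a universal vertex, so gadgets are $P_4$-free. The vertices on a root-to-leaf path form a clique, called a \emph{branch}, and every clique lies in a branch. In each gadget below, all branches have the same size, which is at most $h+1$. We always add \emph{padding} vertices at the root to make this size exactly $h+1$.

Let $G_0$ be a graph partitioned into $p$ \emph{blocks}. Each block is a disjoint union of gadgets, and each gadget has an \emph{index} in $\{1,\dots,m+1\}$. Form $G$ by adding a clique $F_1\cup\dots\cup F_p\cup Z$ of size $q=ph+m$, where $|F_j|=h$ and $Z=\{z_1,\dots,z_m\}$. The set $F_j$ is anticomplete to the $j$th block and complete to the other blocks. The neighbours of $z_c$ in $G_0$ are the vertices in gadgets of index less than $c$. An \emph{extended block} is the union of the $j$th block and $F_j$. In a $q$-colouring of $G$, we call the colour of $z_c$ the \emph{special} colour $c$.

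\begin{lemma}\label{lem:frame}
The graph $G$ has the following properties.
\begin{enumerate}
\item In a $q$-colouring of $G$, every branch of a gadget of index $j$ contains a special colour $c\le j$.
\item Let $v\in V(G_0)$. Suppose $K_1,\dots,K_m$ are independent sets of $G_0$ such that $K_c$ meets only gadgets of index at least $c$, and every branch meets $\{v\}\cup K_1\cup\dots\cup K_m$. Then $G-v$ is $q$-colourable.
\item Every induced $P_4$ in $G$ meets at least two extended blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
A branch has $h+1$ vertices. The only colours available to it are the $h$ colours of its own set $F_{j'}$ and the special colours up to its index. This proves (a). For (b), use the colour of $z_c$ on $K_c$. The rest of each block, without $v$, has clique number at most $h$ and can be coloured with the colours of the corresponding set $F_{j'}$.

For (c), suppose an induced path $P$ on four vertices lies in the union of $Z$ and one extended block. The extended block is $P_4$-free, so $P$ meets $Z$. Choose $z_c\in P$ with $c$ largest. If $P$ meets a gadget of index at least $c$, then $P$ is disconnected. Otherwise $z_c$ is adjacent to all other vertices of $P$. Both are impossible.
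\end{proof}

Suppose $G$ is $(P_4+\ell P_1)$-free and not $q$-colourable, and that $N$ vertices $v$ satisfy the hypothesis of (b). Then every $(q+1)$-vertex-critical induced subgraph of $G$ contains all $N$ of them. Adding a universal vertex raises $\chi$ by one and preserves both criticality and $(P_4+\ell P_1)$-freeness. So $f(k,\ell)\ge N$ for all $k>q$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $d=\lfloor\min\{k,\sqrt{k\ell}\}/10\rfloor$. We may assume $d\ge2$, since $f(k,\ell)\ge k$. Take $m=d$ and $h=2d-1$. For a nonempty binary string $\tau$, let $\overline\tau$ be $\tau$ with its last bit changed, and let $\tau^-$ be $\tau$ with its last bit deleted. For the empty string, put $\tau^-=\tau$. Every vertex of $G_0$ other than padding will have a \emph{tag}, which is a binary string.
\begin{itemize}[itemsep=1pt]
\item For $1\le j\le d+1$, the gadget $A_j$ has index $j$, and its tree consists of the strings of length at most $j-1$. For $1\le|\tau|\le j-1$, place a vertex with tag $\tau$ at $\overline\tau$. For $|\tau|=j\le d$, place a vertex with tag $\tau$ at $\tau^-$.
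\item For $1\le j\le d$, the gadget $B_j$ has index $j$, and its tree consists of the strings of length at most $\max\{j-2,0\}$. For $2\le|\tau|\le j-1$, place a vertex with tag $\tau$ at $\overline{\tau^-}$. For $|\tau|=j$, place a vertex with tag $\tau$ at $(\tau^-)^-$.
\end{itemize}
Before padding, all branches have at most $2d$ vertices. Group the $A_j$ into as few blocks of at most $\ell-1$ gadgets as possible, and do the same separately for the $B_j$. Vertices in different blocks are adjacent unless they have the same tag. A gadget uses each tag at most once, so the vertices with a given tag are independent. We have $p\le2(3d/\ell+1)$, and hence $q<d+2dp\le5d+12d^2/\ell\le k$.

\emph{The graph $G$ is not $q$-colourable.} Given a $q$-colouring, we find strings $\sigma_0,\dots,\sigma_d$, each extending the previous one by a bit, with $\sigma_0$ empty. They will have the property that in $G_0$ the special colour $c$ appears only on vertices with tag $\sigma_c$.

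Suppose $\sigma=\sigma_{j-1}$ has been found, where $j\le d$. Consider the branch of $A_j$ ending at $\sigma$ and the branch of $B_j$ ending at $\sigma^-$. In the first, each tag of length less than $j$ first differs from $\sigma$ in its last position. In the second, each such tag first differs from $\sigma$ in its second-last position. So neither branch has a prefix of $\sigma$ as a tag, and their only common tags are $\sigma0$ and $\sigma1$. By Lemma~\ref{lem:frame}(a), each branch has a vertex of special colour $j$. These two vertices are nonadjacent and lie in different blocks, so they have a common tag $\sigma_j\in\{\sigma0,\sigma1\}$. Any other vertex of $G_0$ with colour $j$ lies outside the block of one of them, so it also has tag $\sigma_j$.

Finally, the branch of $A_{d+1}$ ending at $\sigma_d$ has no special colour. This contradicts Lemma~\ref{lem:frame}(a).

\emph{There are $2^d$ vertices as in Lemma~\ref{lem:frame}(b).} Fix a string $\sigma$ of length $d$, and let $v$ be the vertex at the leaf $\sigma$ of $A_{d+1}$. Let $K_c$ be the set of vertices whose tag is the prefix of $\sigma$ of length $c$. These lie in gadgets of index at least $c$. Consider a branch whose leaf first differs from $\sigma$ in position $c$. It meets $K_c$ if it lies in some $A_j$, and $K_{c+1}$ if it lies in some $B_j$. A branch whose leaf is a prefix of $\sigma$ meets $K_j$ if its gadget has index $j\le d$, and otherwise it contains $v$.

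\emph{The graph $G$ is $(P_4+\ell P_1)$-free.} Suppose an independent set $I$ of size $\ell$ is anticomplete to an induced path $P$ on four vertices. Put $I'=I\setminus Z$, so that $|I'|\ge\ell-1\ge1$. If $I'$ meets two extended blocks, then all vertices of $I'\cup(P\setminus Z)$ have the same tag. Thus $P$ lies in the union of the clique $Z$ and an independent set whose traces on $Z$ are nested. Such a graph is $P_4$-free, a contradiction.

So $I'$ lies in one extended block $E$. By Lemma~\ref{lem:frame}(c), $P$ has a vertex outside $E\cup Z$. All such vertices of $P$, and all vertices of $I'$, have one common tag $\tau$. At most $\ell-1$ vertices of $E$ have this tag. Hence $I'$ contains all of them and $I$ meets $Z$, which forces $P\cap Z=\emptyset$. Now $P\setminus E$ is a nonempty independent set that is complete to $P\cap E$. This is impossible in a $P_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
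Put $d=\lfloor(k-1)/4\rfloor$ and $t=\lfloor\ell/k\rfloor\ge4$. Take $p=2$, $h=d$, and $m=2d$, so that $q=4d<k$. One block consists of gadgets $A_1,\dots,A_{2d+1}$ and the other of gadgets $B_1,\dots,B_{2d}$, where the subscript is the index.

For a gadget of index $c$, start with the tree of strings over $\{1,\dots,t\}$ of length less than $\lceil c/2\rceil$. At each nonempty string $\sigma y$, where $y$ is the last letter, place one vertex. We call it a copy of $x(\sigma,y)$ in the first block and a copy of $x'(\sigma,y)$ in the second. Next, for $1\le i\le d$ and each string $\sigma$ of length $i-1$, attach new leaves to the node $\sigma$, each holding one of the following vertices:
\[
\begin{array}{ll}
\text{in }A_{2i-1}:\ u(\sigma,t), & \text{in }A_{2i}:\ u(\sigma,0),\dots,u(\sigma,t-1),\\[2pt]
\text{in }B_{2i-1}:\ u'(\sigma,0), & \text{in }B_{2i}:\ u'(\sigma,1),\dots,u'(\sigma,t).
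\end{array}
\]
The \emph{group} of $\sigma$ consists of all vertices with first argument $\sigma$. We omit this argument when it is clear. Vertices in different blocks are adjacent unless they lie in the same group. Within a group, the edges between the blocks are exactly the following, taken over all copies:
\begin{itemize}[itemsep=1pt]
\item $u(y)\sim u'(y)$ for $0\le y\le t$;
\item $x(y)\sim x'(y)$ for $1\le y\le t$;
\item $x(y)\sim u'(y-1),u'(y)$ and $x'(y)\sim u(y-1),u(y)$ for $1\le y\le t$.
\end{itemize}

\emph{The graph $G$ is not $q$-colourable.} Given a $q$-colouring, we build a string $\sigma$ one letter at a time. When $|\sigma|=i-1$, we maintain two properties of the special colours $1,\dots,2i-2$. In $G_0$ they appear only in the groups of proper prefixes of $\sigma$. Also, they appear on no vertex placed at a nonempty prefix of $\sigma$.

Let $i\le d$, and work in the group of $\sigma$. By Lemma~\ref{lem:frame}(a), the branches ending at $u(t)$ and $u'(0)$ both contain colour $2i-1$. The only nonadjacent pair with a vertex in each branch is $u(t),u'(0)$. So these two vertices have colour $2i-1$, and in $G_0$ this colour is confined to the group of $\sigma$. Their neighbours $u'(t)$ and $u(0)$ do not have this colour. The same argument now shows that $u'(t)$ and $u(0)$ have colour $2i$, which is also confined to the group of $\sigma$.

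By Lemma~\ref{lem:frame}(a) again, every $u(y)$ and every $u'(y)$ has colour $2i-1$ or $2i$. Since $u'(0)$ and $u'(t)$ have different colours, so do $u'(y-1)$ and $u'(y)$ for some $y$. Then $u(y-1)$ and $u(y)$ have different colours as well. Hence no copy of $x(y)$ or $x'(y)$ has either colour, and we may extend $\sigma$ by $y$. Once $|\sigma|=d$, the branch of $A_{2d+1}$ ending at $\sigma$ has no special colour, a contradiction.

\emph{There are $t^d$ vertices as in Lemma~\ref{lem:frame}(b).} Fix a string $y_1\cdots y_d$, and let $v$ be the vertex at this leaf of $A_{2d+1}$. In the group of $y_1\cdots y_{i-1}$, including all copies, put
\begin{align*}
K_{2i-1}&=\{u(y):y\ge y_i\}\cup\{u'(y):y<y_i\}\cup\{x(y):y>y_i\}\cup\{x'(y):y<y_i\},\\
K_{2i}&=\{u(y):y<y_i\}\cup\{u'(y):y\ge y_i\}\cup\{x(y):y<y_i\}\cup\{x'(y):y>y_i\}.
\end{align*}
Both sets are independent. The only vertices of this group in gadgets of index less than $2i$ are $u(t)$ and $u'(0)$, and they belong to $K_{2i-1}$. A branch whose string first differs from $y_1\cdots y_d$ in position $i$ meets $K_{2i-1}\cup K_{2i}$. Every other branch ends in $v$, or in a vertex $u(y)$ or $u'(y)$ that belongs to one of the sets $K_c$.

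\emph{The graph $G$ is $(P_4+\ell P_1)$-free.} A group has at most $(t+1)+(2d-1)t=2dt+1$ vertices in each block. By Lemma~\ref{lem:frame}(c), every induced $P_4$ meets both extended blocks. An independent set anticomplete to it therefore has at most $2dt+1$ vertices in each extended block and at most one in $Z$. Its size is at most $4dt+3<kt\le\ell$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that $f(k,\ell)=2^{k^{1/2+o(1)}}$ for every fixed $\ell\ge2$, and that $f(k,\ell)=\ell^{\Theta(k)}$ once $\ell$ is somewhat larger than $k$. Three gaps remain. The first is the factor $\log^2k$ in Corollary~\ref{cor:main}. One logarithm comes from the growth of the levels, and the other from the repeated use of Claim~\ref{cla:halve}.

\begin{openproblem}
For fixed $\ell\ge2$, is $f(k,\ell)=2^{\Theta(\sqrt k)}$?
\end{openproblem}

The second gap concerns $\ell=1$, the case of co-gem-free graphs. Our upper bound applies here, but our constructions do not, because the non-neighbourhoods of the vertices $z_c$ contain induced copies of $P_4$.

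\begin{openproblem}
Is there a constant $\varepsilon>0$ such that $f(k,1)\ge2^{k^\varepsilon}$ for all large $k$?
\end{openproblem}

The third gap is the range in which $\ell$ grows with $k$ but stays below it. There our bounds place $\log f(k,\ell)$ between $\sqrt{k\ell}$ and $\min\{k,\ell^{3/2}\sqrt k\}$, up to constant and logarithmic factors.

\begin{openproblem}
For $0<\delta<1$, determine the order of growth of $\log f(k,\lceil k^\delta\rceil)$.
\end{openproblem}

\end{document}
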